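\documentclass{amsart}
\usepackage{mathtools, amssymb, mathrsfs, enumerate, tikz-cd, hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\cB{\mathscr{B}}
\newcommand\cF{\mathscr{F}}
\newcommand\cN{\mathscr{N}}
\newcommand\cO{\mathscr{O}}
\newcommand\FF{\mathbb{F}}
\newcommand\GG{\mathbb{G}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\frp{\mathfrak{p}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\aut{\operatorname{\underline{Aut}}}
\newcommand\gr{\operatorname{gr}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\rt[2]{\sqrt[\uproot{2}#1]{\spec #2}}
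\newcommand\pair[2]{\langle #1,#2\rangle}

\begin{document}

\title[The arithmetic valuative criterion beyond tame stacks]{The arithmetic valuative criterion\\beyond tame stacks and discrete valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bresciani and Vistoli proved that a point of a proper tame stack over the fraction field of a DVR extends to a root stack, and so specializes without enlarging the residue field. We determine exactly which stacks have this property, among those that are locally GIT quotient stacks. The condition is that unipotent subgroups of order $p$ of the geometric stabilizers can be made to act trivially by suitable degenerations. When it is satisfied, the criterion holds for all valuation rings. This applies to tame stacks and to good moduli spaces. A gerbe under a reductive group satisfies the criterion if and only if no residue characteristic is a torsion prime of the group.
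\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to Y$ be a morphism of algebraic stacks, $R$ a valuation ring with fraction field $K$ and residue field $k$, and consider a $2$-commutative square
\begin{equation}\label{square}
\begin{tikzcd}
\spec K \ar[d, hook]\ar[r, "x"] & X\ar[d, "f"]\\
\spec R \ar[r] & Y.
\end{tikzcd}
\end{equation}
If $f$ is universally closed, $x$ extends over some larger valuation ring, but one loses control of the residue field. Following earlier work in characteristic $0$ \cite{Bre}, Bresciani and Vistoli showed that if $f$ is proper and tame and $R$ is a DVR, then $x$ extends to a representable morphism from a unique root stack of $\spec R$ \cite[Theorem 3.1]{BV}. A root stack has a $k$-point, so $x$ specializes to a $k$-point of $X$.

The most general version of this criterion that we know of is due to Bejleri, Inchiostro and Satriano \cite{BIS}. Still for DVRs, they prove that an extension exists for good moduli space morphisms, and for gerbes under a reductive group whose Weyl group has order prime to the residue characteristic. In positive and mixed characteristic most GIT quotients are only adequate moduli spaces. For these they obtain the criterion in mixed characteristic away from an unspecified finite set of primes, and they raise the problem of finding the right hypotheses. In another direction, Jeon \cite{Jeo} and Mehidi \cite{Meh} treat maps to tame stacks from regular surfaces and log regular schemes. Mehidi also shows that, for proper stacks with finite inertia over a field, the criterion forces tameness \cite[Corollary 5.8]{Meh}.

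We give a necessary and sufficient condition, and we allow all valuation rings. We work with \emph{reductively proper} morphisms, which are, roughly, those that look \'etale locally like GIT quotient stacks over a proper moduli space. This local structure is our only standing hypothesis; we do not discuss whether every adequate moduli space has it. Tameness says that no stabilizer contains $\ZZ/p$ or $\alpha_p$ in characteristic $p$. Our condition, \emph{$\Theta$-tameness}, allows such subgroups, as long as they act trivially on a suitable degeneration of the point. Theorem~\ref{thm:main} says that a reductively proper morphism satisfies the criterion for DVRs if and only if it is $\Theta$-tame, and that it then satisfies the criterion for every valuation ring.

In particular the criterion for tame stacks, with its uniqueness statement, and the criterion for good moduli spaces hold for arbitrary valuation rings (Corollary~\ref{cor:good}). For reductive gerbes, the primes to be excluded are exactly the torsion primes (Theorem~\ref{thm:gerbes}). Thus nothing is excluded for $\SL_n$ and $\mathrm{Sp}_{2n}$, while for $\mathrm{PGL}_n$ the condition $p>n$ is replaced by $p\nmid n$. We also get an explicit range of primes for semistable hypersurfaces, and a Lang--Nishimura theorem. Example~\ref{ex:frob} shows that the criterion cannot be read off from the stabilizers of closed points.

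The proof turns the problem into one about a concave function on the building of $\GL_n$. This point of view on semistable reduction is well established; see \cite{SW, GO} and the references there. The main work is to descend solutions along wild extensions of degree $p$, and then along immediate extensions.

\section{Notations and conventions}

Algebraic stacks have separated diagonal of finite type. Subgroups are closed subgroup schemes, possibly nonreduced. Reductive groups are smooth with connected fibers.

Valuations are written additively and denoted by $v$. The valuation of a vector or a matrix is the minimum of the valuations of its entries. The value group of $R$ is $\Gamma$, and $\Gamma_\QQ=\Gamma\otimes\QQ$. The valuation ring of another valued field $L$ is $\cO_L$.

As in \cite{AHR}, a stack is \emph{fundamental} if it has the form $[Z/\GL_n]$ with $Z$ affine; equivalently, if it carries a vector bundle whose frame bundle is affine.

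\begin{definition}
A morphism $f\colon X\to Y$ is \emph{reductively proper} if it is of finite type and universally closed, and for every affine scheme $S\to Y$ the projection $X_S\to S$ factors through a separated algebraic space $M$ over $S$, in such a way that $X_S$ is fundamental \'etale locally on $M$.
\end{definition}

Such a morphism has affine diagonal. The following are reductively proper.
\begin{enumerate}[\upshape (a)]
\item Proper morphisms with finite relative inertia, in particular proper tame morphisms. Indeed, by the proof of the Keel--Mori theorem \cite[Tag 0DUK]{Stacks}, \'etale locally on its coarse space $X_S$ has a finite locally free cover by an affine scheme. The direct image of the structure sheaf of this cover has affine frame bundle.
\item Finitely presented good moduli space morphisms with affine diagonal \cite[Theorem 6.1]{AHR}.
\item The morphisms $[Z^{\mathrm{ss}}/G]\to Z^{\mathrm{ss}}/\!\!/G$ of geometric invariant theory for a reductive group $G$ over a noetherian base, and gerbes under reductive groups. Here one uses that $\GL_n/G$ is affine for a reductive subgroup $G\subseteq\GL_n$; see \cite[\S 9]{Alp}.
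\end{enumerate}

Set $\Theta=[\mathbb{A}^1/\GG_m]$. Let $X$ be a stack over a field $F$, let $y\in X(F)$, and let $H\subseteq\aut(y)$ be a subgroup. A \emph{degeneration} of $(y,H)$ is a morphism $\cB H\times\Theta\to X$ over $F$ whose restriction to $1\in\Theta$ is the natural map $\cB H\to X$. It \emph{contracts} a subgroup $H'\subseteq H$ if $H'$ acts trivially on the object of $X(F)$ corresponding to $0\in\Theta$. We call $H$ \emph{contractible} if some degeneration of $(y,H)$ contracts $H$. We call $H$ \emph{elementary} if $F$ has characteristic $p>0$ and $H$ is isomorphic to $\ZZ/p$ or $\alpha_p$.

\begin{definition}
A morphism $f\colon X\to Y$ is \emph{$\Theta$-tame} if the following holds for every algebraically closed field $F$, every $\spec F\to Y$ and every $y\in X_F(F)$. Given a subgroup $H\rtimes\mu\subseteq\aut(y)$, with $H$ elementary and $\mu$ finite and diagonalizable, some degeneration of $(y,H\rtimes\mu)$ in $X_F$ contracts $H$.
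\end{definition}

We will use two facts on finite systems of inequalities $a_j+\pair{m_j}{\gamma}\ge0$ in the unknown $\gamma$, where the $m_j\in\ZZ^n$ are fixed.
\begin{enumerate}[\upshape (L1)]
\item (Fourier--Motzkin elimination.) There is a finite list of relations $\sum n_jm_j=0$, with integers $n_j\ge0$, such that for constants $a_j$ in any ordered $\QQ$-vector space $\Lambda$ the system is solvable in $\Lambda^n$ if and only if $\sum n_ja_j\ge0$ for each relation in the list. So solvability is unaffected by enlarging $\Lambda$, and a real system that can be solved up to arbitrarily small errors is solvable.
\item (Hoffman's bound \cite{Hof}.) There is a constant $A$, depending only on the $m_j$, with the following property. If a real system is solvable and $\gamma$ satisfies it up to an error $\delta$, then there is a solution within distance $A\delta$ of $\gamma$.
\end{enumerate}

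\section{The valuative criterion}\label{sec:criterion}

We first define the root stacks of a valuation ring $R$. Let $\Gamma\subseteq\Gamma'\subseteq\Gamma_\QQ$ be a subgroup with $\Gamma'/\Gamma$ finite, and choose $\gamma=(\gamma_1,\dots,\gamma_r)$ generating $\Gamma'$ over $\Gamma$. Set
\[
R_\gamma=\bigoplus_{m\in\ZZ^r}\{a\in K\mid v(a)+\pair m\gamma\ge0\}\,t^m\subseteq K[t_1^{\pm1},\dots,t_r^{\pm1}],
\]
\[
\rt{\Gamma'}{R}=[\spec R_\gamma/\GG_m^r].
\]
The ring $R_\gamma$ is normal, since it is the intersection of $K[t^{\pm1}]$ with a valuation ring. Adding a further element of $\Gamma'$ to $\gamma$ amounts to adjoining an invertible homogeneous variable, so the stack depends only on $\Gamma'$. It is flat over $R$, with generic fiber $\spec K$. The construction commutes with henselization. It also commutes with localization at a prime, provided that $\gamma$ is replaced by its image modulo the corresponding convex subgroup of $\Gamma_\QQ$. For $\Gamma''\subseteq\Gamma'$ there is a projection $q\colon\rt{\Gamma'}{R}\to\rt{\Gamma''}{R}$, and $q_*\cO=\cO$.

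Suppose that the $\gamma_i$ give a decomposition $\Gamma'/\Gamma=\bigoplus\ZZ/n_i$, and choose $a_i\in K$ with $v(a_i)=n_i\gamma_i$. Setting the units $a_i^{-1}t_i^{n_i}$ equal to $1$, we get
\[
\rt{\Gamma'}{R}=\Bigl[\spec R'\Big/\prod\mu_{n_i}\Bigr],
\]
where $R'$ is the valuation ring of $K(a_1^{1/n_1},\dots,a_r^{1/n_r})$. This has value group $\Gamma'$ and residue field $k$. Hence the closed point of $\spec R$ lifts to the root stack. For a DVR and $\Gamma'=\frac1n\ZZ$ we recover the usual $n$-th root stack. If $\Gamma$ is divisible, the only root stack is $\spec R$.

In the situation of \eqref{square}, an \emph{extension} of $x$ is a morphism $\rt{\Gamma'}{R}\to X$ over $Y$, for some $\Gamma'$, together with an isomorphism over $Y$ of its generic fiber with $x$.

\begin{theorem}\label{thm:main}
Let $f\colon X\to Y$ be a reductively proper morphism of algebraic stacks. The following are equivalent.
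\begin{enumerate}[\upshape (1)]
\item The morphism $f$ is $\Theta$-tame.
\item For every valuation ring $R$ and every square \eqref{square}, the point $x$ has a representable extension $\rt{\Gamma'}{R}\to X$.
\item For every DVR $R$ and every square \eqref{square}, the point $x$ has an extension.
\item For every field $F$, every $\spec F\to Y$ and every $y\in X_F(F)$, all unipotent subgroups of $\aut(y)$ are contractible in $X_F$.
\item For every separably closed field $F$, every $\spec F\to Y$ and every $y\in X_F(F)$, all elementary subgroups of $\aut(y)$ are contractible in $X_F$.
\end{enumerate}
If $f$ is separated, then in {\upshape(2)} the group $\Gamma'$ is unique, and the extension is unique up to a unique isomorphism.
\end{theorem}

\begin{corollary}\label{cor:residue}
If $f$ is reductively proper and $\Theta$-tame, then in every square \eqref{square} the point $\spec k\to Y$ lifts to $X$. If $\Gamma$ is divisible, $x$ extends to $\spec R$.\qed
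\end{corollary}

\begin{corollary}\label{cor:good}
Suppose that $f$ is proper and tame, or that it is a finitely presented good moduli space morphism with affine diagonal. Then $x$ has a representable extension for every valuation ring $R$. In the first case it is unique.
\end{corollary}

\begin{proof}
We check that there are no elementary subgroups. For tame morphisms this follows from the definition. In the second case a geometric fiber $X_F$ is cohomologically affine. If $H\subseteq\aut(y)$ is finite, then $\cB H\to X_F$ is affine. So $\cB H$ is cohomologically affine, that is, $H$ is linearly reductive.
\end{proof}

Let $G$ be a reductive group acting on an affine scheme $Z$ over an algebraically closed field. Degenerations of $(y,H)$ in $[Z/G]$ come from cocharacters $\lambda$ of $G$ such that $\lim_{t\to0}\lambda(t)y$ exists and $H$ lies in the parabolic subgroup $P(\lambda)$. The contracted subgroups are those in the unipotent radical of $P(\lambda)$; see \cite[\S1.4]{HL}.

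\begin{example}\label{ex:frob}
Let $F$ be algebraically closed of any characteristic $p>0$, let $W$ be the Frobenius twist of the standard representation of $\SL_2$, and set $X=[W/\SL_2]$. This is reductively proper over $F$. Its only closed point has stabilizer $\SL_2$, and $\cB\SL_2$ satisfies the criterion, since $\SL_2$-torsors over fields are trivial.

The lower triangular subgroup $H\simeq\alpha_p$ acts trivially on $W$, so it fixes $y=(1,0)$. If $\lambda$ contracts $H$, then $P(\lambda)$ is the lower triangular Borel subgroup, and the vectors that have a limit are the multiples of $(0,1)$. Hence $X$ is not $\Theta$-tame, and the criterion fails for some DVR.
\end{example}

The proof of Theorem~\ref{thm:main} takes up the next three sections. In them $G$ stands for $\GL_n$, $T$ for its diagonal torus, and $U$ for the group of upper unitriangular matrices.

\section{Root stacks and norms}

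Call a stack over a valuation ring $R$ \emph{admissible} if it is flat, finitely presented and universally closed over $R$, and fundamental \'etale locally on $\spec R$. We allow $R$ to be a field. Admissibility is preserved by base change.

\begin{lemma}\label{lem:reduction}\leavevmode
\begin{enumerate}[\upshape (a)]
\item If $f$ is reductively proper, then in \eqref{square} the point $x$ factors through an admissible closed substack of $X_R$.
\item An admissible stack over a henselian valuation ring is fundamental.
\item An admissible fundamental stack has the form $[Z/G]$, where $Z$ is an invariant closed subscheme of a representation $W$ of $G$ on a finite free $R$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $X_R\to M$ as in the definition. By universal closedness, $x$ extends over a valuation ring dominating $R$ \cite[Tag 0CLV]{Stacks}. Since $M$ is separated, its image in $M(K)$ extends to a section $\spec R\to M$ \cite[Tag 03KH]{Stacks}, which is a closed immersion. Take the inverse image of this section in $X_R$ and divide by the $R$-torsion. The result is flat and of finite type over a valuation ring, hence finitely presented \cite[Tag 053E]{Stacks}.

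(b) There are a finite Galois \'etale extension $R'$ of $R$ and a vector bundle $E$ on $X_{R'}$ with affine frame bundle. The direct image of $E$ on $X$ pulls back to a bundle of the form $E\oplus E'$. This has affine frame bundle, because $\GL_{n+n'}/(\GL_n\times\GL_{n'})$ is affine. Affineness descends to $R$.

(c) A finite set of generators of $\cO(Z)$ lies in a finitely generated $G$-submodule. This is torsion free, hence free, and we take its dual.
\end{proof}

Whenever $X$ is admissible and fundamental we fix a presentation as in (c). Points of $X$ over local rings lift to $Z$, and we use the same letter for a lift.

Let $\Lambda$ be an ordered $\QQ$-vector space containing $\Gamma$. By a \emph{norm} over $K$ we mean a function $c=[g,\gamma]$ on $K^n$ of the form
\[
c(w)=\min_i\bigl(v((gw)_i)+\gamma_i\bigr),\qquad g\in G(K),\ \gamma\in\Lambda^n.
\]
The columns of $g^{-1}$ form a \emph{splitting basis} of $c$. If $W=\bigoplus_{m\in\ZZ^n}W_m$ is the weight decomposition of a representation of $G$ over $R$, and $x\in W_K$, we set
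\begin{equation}\label{eq:norm}
c(x)=\min_m\bigl(v((gx)_m)+\pair m\gamma\bigr).
\end{equation}
This depends only on $c$. Indeed, over a valued extension $L$ containing a diagonal matrix $t$ whose entries have valuations $\gamma_i$, it equals $v(tgx)$, and $c$ determines the coset $G(\cO_L)tg$. For a matrix $N$ we define $c(N)$ by means of the adjoint representation.

Any two norms $[g,\gamma]$ and $[g',\gamma']$ have a common splitting basis. To see this, choose an entry $a_{ij}$ of $g'g^{-1}$ minimizing $v(a_{ij})+\gamma'_i-\gamma_j$. The elementary operations that clear its row and its column preserve the two norms, and one concludes by induction.

\begin{lemma}\label{lem:dictionary}
Let $X=[Z/G]$ be admissible and $x\in Z(K)$. Isomorphism classes of extensions of $x$ to $\rt{\Gamma'}{R}$ correspond to norms $c$ with values in $\Gamma'$ such that $c(x)\ge0$. This is compatible with enlarging $\Gamma'$ and with localizing $R$. The extension is representable if and only if the values of $c$ generate $\Gamma'$ over $\Gamma$.
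\end{lemma}

\begin{proof}
Present the root stack by a ring $R_\delta$. A vector bundle on it with generic fiber $K^n$ is a finite projective graded $R_\delta$-module $E\subseteq K[t^{\pm1}]^n$. The homogeneous nonunits of $R_\delta$ span an ideal, and all nonzero homogeneous elements of the quotient are invertible. By the graded Nakayama lemma, $E$ has a homogeneous basis $t^{m_i}e_i$ with $e_i\in K^n$. Thus
\[
E=\bigoplus_m\{w\in K^n\mid c(w)+\pair m\delta\ge0\}\,t^m,
\]
where $c$ has splitting basis $e_i$ and $c(e_i)=-\pair{m_i}\delta$. This is a bijection between such bundles and norms with values in $\Gamma'$.

An extension of $x$ consists of such a bundle and an equivariant map from its frame bundle to $Z$, prescribed over $K$. Evaluating on the frame $(t^{m_i}e_i)$, we see that this map exists exactly when $c(x)\ge0$; it is unique by flatness. The compatibilities are clear.

Let $c=[g,\gamma]$, and let $\Gamma''$ be generated by $\Gamma$ and the $\gamma_i$. The extension over $\rt{\Gamma''}{R}$ is the map $[\spec R_\gamma/T]\to[Z/G]$ given by $\operatorname{diag}(t_i)gx\in Z(R_\gamma)$, which is representable. If $\Gamma'\neq\Gamma''$, the projection $q$ is not injective on the stabilizer of the closed point.
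\end{proof}

In particular, when $\Gamma$ is divisible, $x$ has an extension if and only if $v(gx)\ge0$ for some $g\in G(K)$.

\begin{lemma}\label{lem:unique}
Let $X$ be admissible. If $x\in X(K)$ has an extension, it has a representable one. If $X$ is separated, the representable extension is unique, in the sense of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:reduction} and \ref{lem:dictionary}, over the henselization $R^h$ a given extension is the composite of a projection $q$ and a representable morphism. The factorization is then defined over an \'etale cover of $\spec R$. The equality $q_*\cO=\cO$ persists under flat base change, and $X$ has affine diagonal, so composition with $q$ is fully faithful on maps to $X$. Hence the factorization descends to $R$. Representability can be checked over $R^h$.

If $X$ is separated, its diagonal is finite. Pull back two extensions to a common root stack. Their scheme of isomorphisms is finite over the normal scheme $\spec R_\gamma$, so its given section over $K$ extends uniquely. The extended section is equivariant, since it is so over $K$. Thus the two extensions define the same norm over $R^h$. If both are representable, Lemma~\ref{lem:dictionary} shows that they have the same group $\Gamma'$.
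\end{proof}

\begin{lemma}\label{lem:hensel}
Let $X$ be admissible and $x\in X(K)$. If $x$ has an extension over $(R_\frp)^h$ for every prime $\frp$, then it has one over $R$.
\end{lemma}

\begin{proof}
By finite presentation, the set of primes $\frp$ such that $x$ has an extension over $R_\frp$ is open. It contains the zero ideal. If its complement is not empty, localize at the generic point of the complement. We may then assume that $R$ is not a field and that there is an extension over $R_\frp$ for every nonmaximal $\frp$. It suffices to construct one over $R$.

Choose an affine \'etale $R$-scheme $S'$, whose closed fiber is a single point $s'=\spec k$, over which $X$ is fundamental and $x$ has an extension. The ring $R_1=\cO_{S',s'}$ is a valuation ring with value group $\Gamma$. Since $k$ is the colimit of the rings $R/\pi$, there is a nonzero nonunit $\pi$ such that $S'\to\spec R$ is an isomorphism over $R/\pi$. By assumption there is an extension $\xi$ over $R[1/\pi]$. Let $\Delta\subseteq\Gamma_\QQ$ be the convex subgroup corresponding to this localization.

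We claim that the pullback of $\xi$ to $R_1[1/\pi]$ extends to a root stack of $R_1$. It is given by a norm with values in $\Gamma_\QQ/\Delta$, which we lift to a norm $c$ with values in $\Gamma_\QQ$. The extension over $R_1$ gives a norm $c'$ with $c'(x)\ge0$. Write $c=[g,\gamma]$ and $c'=[g,\gamma']$. Each of the terms $a_m=v((gx)_m)+\pair m\gamma$ either lies in $\Delta$ or exceeds all of $\Delta$. The system
\[
a_m+\pair m\delta\ge0\qquad(\text{for those $m$ with }a_m\in\Delta)
\]
has the solution $\gamma'-\gamma$, so by (L1) it has a solution $\delta\in\Delta^n$. The norm $[g,\gamma+\delta]$ is nonnegative on $x$ and congruent to $c$ modulo $\Delta$. This proves the claim.

After shrinking $S'$ around $s'$, which does not affect it over $R/\pi$, we have compatible maps to $X$ from the restrictions of a root stack of $R$ to $S'$ and to $R[1/\pi]$. They glue, because a stack is the pushout of an open substack and an \'etale neighborhood of its complement \cite[Theorem B]{Ryd}.
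\end{proof}

The next lemma will let us enlarge the value group. For $\tau\in\Lambda$, the \emph{Gauss valuation} on $K(t)$ with $v(t)=\tau$ is given by $v(\sum a_it^i)=\min(v(a_i)+i\tau)$.

\begin{lemma}\label{lem:gauss}
Let $K$ be henselian, and give $K(t)$ a Gauss valuation. For every norm $c'$ over $K(t)$ there is a norm $c$ over $K$, also with values in $\Lambda$, such that $c(x)\ge c'(x)$ for all $x\in W_K$.
\end{lemma}

\begin{proof}
Let $B\subseteq K(t)$ be the ring of functions with no poles in the disc $\{z\in\overline K\mid v(z)\ge\tau\}$. Since $K$ is henselian, conjugate elements of $\overline K$ have the same valuation. So every nonzero polynomial is a constant times $qs$, where $q$ is monic with all roots in the disc, and $s$ has no roots in the disc and $s(0)=1$. We have $v(s-1)>0$. It follows that $v(b(0))\ge v(b)$ for $b\in B$. In view of \eqref{eq:norm}, it is enough to write $c'=[g,\gamma]$ with $g\in G(B)$, and to take $c=[g(0),\gamma]$.

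Write $\gr$ for the graded objects attached to $v$ and $c'$, and use a tilde for leading terms. Then $\gr B=(\gr K)[\tilde t\,]$. By Euclidean division, its homogeneous ideals are principal. Let $e_i$ be a splitting basis of $c'$. For some nonzero polynomial $d$ we have $d\sum Be_i\subseteq B^n\subseteq d^{-1}\sum Be_i$. Hence $\gr(B^n)$ lies between two free graded $\gr B$-modules of rank $n$, and is itself free of rank $n$. Lift a homogeneous basis to $f_1,\dots,f_n\in B^n$. The $\tilde f_i$ are independent over $\gr K(t)$, so the $f_i$ form a splitting basis of $c'$.

It remains to see that they generate $B^n$. Let $w=\sum a_if_i\in B^n$. By partial fractions, after subtracting an element of $\sum Bf_i$ we may assume $a_i=r_i/q_i$, with $q_i$ as above and $\deg r_i<\deg q_i$. The polynomial $\tilde q_i$ has degree $\deg q_i$ in $\tilde t$, so $\tilde a_i\notin\gr B$ when $a_i\ne0$. If $w\neq0$, this contradicts $\tilde w\in\bigoplus(\gr B)\tilde f_i$.
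\end{proof}

Let $K_\Lambda$ be obtained from $K$ by adjoining a Gauss variable of valuation $\tau$ for each $\tau\in\Lambda$. Its value group is $\Lambda$.

\begin{corollary}\label{cor:gauss}
Let $X=[Z/G]$ be admissible and $x\in Z(K)$.
\begin{enumerate}[\upshape (a)]
\item If $\Gamma\subseteq\Lambda=\RR$, then for every norm $c'$ over $K_\RR$ there is a real valued norm $c$ over $K$ with $c(x)\ge c'(x)$.
\item Suppose that $\Gamma\subseteq\Lambda=\RR$, or that $\Lambda=\Gamma_\QQ$. If $x$ has an extension over $\cO_{K_\Lambda}$, it has one over $R$.
\end{enumerate}
\end{corollary}

\begin{proof}
A norm involves finitely many variables, so we can remove them one at a time. If $\Gamma\subseteq\RR$, then $K$ is dense in its henselization, so every norm over the henselization is defined over $K$. Thus Lemma~\ref{lem:gauss} gives (a), and with (L1) this gives the first case of (b). In the second case, apply Lemma~\ref{lem:gauss} to the fraction field of each $(R_\frp)^h$, and conclude by Lemma~\ref{lem:hensel}.
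\end{proof}

We end this section with some standard facts for $\Gamma\subseteq\Lambda=\RR$, the trivial valuation included. The set $\cN(K)$ of norms is the extended building of $\GL_n$; see \cite{BT, Par} and \cite[\S\S1, 3]{BE}. It has a CAT(0) metric $d$ for which each map $\gamma\mapsto[g,\gamma]$ is an isometric embedding of Euclidean space. By \eqref{eq:norm}, the functions $c\mapsto c(x)$, for $x\neq0$, are concave and Lipschitz. If $K$ is spherically complete, then $\cN(K)$ is complete, and we can use the following two results.
\begin{itemize}
\item (Bruhat--Tits fixed point lemma.) A finite group of isometries that preserves a nonempty closed convex subset has a fixed point in it.
\item (Ekeland's principle \cite{Eke}.) Let $\rho$ be a continuous function, bounded above, on a nonempty complete metric space, and let $\kappa>0$. Then there is a point $c$ such that $\rho(c')<\rho(c)+\kappa\, d(c,c')$ for all $c'\ne c$.
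\end{itemize}

Fields of Hahn series are spherically complete. Finite extensions of a spherically complete field are spherically complete and have no defect. Every $K$ has a spherically complete extension with the same value group and residue field; see \cite{Kap}.

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. Let $K_\omega$ be the ring of sequences in $K$ with valuations bounded below, modulo those with $\lim_\omega v=\infty$. It is a field extension of $K$, valued by $\lim_\omega v$. If $\Gamma=\RR$, it is spherically complete, by a diagonal argument; see \cite{Dia}.

\section{Contractible subgroups}

In this section $X=[Z/G]$ is admissible over a field $F$, and $y\in Z(F)$ has stabilizer $G_y$.

By the Rees construction, a degeneration of $(y,H)$ is an $H$-stable $\ZZ$-filtration of $F^n$ along which $y$ has a limit. A filtration is a norm $[b,\lambda]$ for the trivial valuation, with $b\in G(F)$ and $\lambda\in\ZZ^n$. Let $U_\lambda$ be the group of matrices $u$ such that $(u-1)_{ij}=0$ whenever $\lambda_i\le\lambda_j$. The degeneration contracts $H$ when $bHb^{-1}\subseteq U_\lambda$. So $H$ is contractible if and only if there is a pair $(b,\lambda)$ with
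\begin{equation}\label{eq:contract}
\pair m\lambda\ge0\ \text{ if }(by)_m\neq0,\qquad
\lambda_i-\lambda_j\ge1\ \text{ if }(bNb^{-1})_{ij}\ne0.
\end{equation}
Here $N$ runs through the finitely many nonzero coefficients of $h-1\in\mathrm M_n(F)\otimes\cO(H)$ with respect to a basis of $\cO(H)$, where $h$ is the universal element of $H$.

An elementary subgroup of $G_y$ is given by a single matrix $N\neq0$ with $N^p=0$. For $\ZZ/p$ the generator is $1+N$, and $(1+N)y=y$. For $\alpha_p$ the Lie algebra is spanned by $N$, and $N\cdot y=0$, where the dot is the action of the Lie algebra on $W$. In both cases it is enough to impose \eqref{eq:contract} for this $N$.

Only finitely many systems of inequalities on $\lambda$ can occur in \eqref{eq:contract}. We fix $\kappa>0$, depending only on $n$ and the weights of $W$, such that each solvable one has a solution $\lambda\in\ZZ^n$ of length at most $1/\kappa$.

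The following is a variant of the rationality theorem of Kempf and Rousseau \cite{Kem}.

\begin{lemma}\label{lem:separable}
A subgroup $H\subseteq G_y$ that becomes contractible over a separable extension of $F$, not necessarily algebraic, is contractible.
\end{lemma}

\begin{proof}
For fixed $\lambda$, the $b$ satisfying \eqref{eq:contract} form a closed subscheme of $G$. If it has a point over a separable extension, it has one over a finite Galois extension $F'$. Give $F'$ the trivial valuation. The set of $c\in\cN(F')$ with $c(y)\ge0$ and $c(N)\ge1$ for all the matrices $N$ above is nonempty, closed, convex and Galois stable. So it has a fixed point. This is a Galois stable real filtration, hence has the form $[b,\lambda]$ with $b\in G(F)$ and $\lambda\in\RR^n$. By (L1) and scaling we can make $\lambda$ integral.
\end{proof}

\begin{proposition}\label{prop:geometric}
If $X$ is $\Theta$-tame over $F$, every elementary subgroup $H\subseteq G_y$ is contractible.
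\end{proposition}

\begin{proof}
Let $N$ be the matrix describing $H$. The existence of the degenerations required by $\Theta$-tameness descends along extensions of algebraically closed fields, by the Nullstellensatz. So we may assume that $F$ is finitely generated over $\FF_p$, with separating transcendence basis $a_1,\dots,a_d$.

Choose positive reals $\tau_1,\dots,\tau_d$, independent over $\QQ$, and let $\Gamma$ be the group that they generate. Let $K=\overline F((t^\Gamma))$ be the field of Hahn series. By Hensel's lemma there is an embedding $F\to\cO_K$ that lifts the inclusion $F\subseteq\overline F$ and sends $a_i$ to $a_i+t^{\tau_i}$. We regard $K$ as an extension of $F$ in this way. The identity
\[
v\Bigl(\sum_{0\le m_i<p}z_m^p\,t^{\pair m\tau}\Bigr)=\min_m\bigl(p\,v(z_m)+\pair m\tau\bigr)
\]
holds in $K$, hence in $K_\omega$. So the $p$-basis $(a_i)$ of $F$ stays $p$-independent in $K_\omega$, which means that $K_\omega/F$ is separable. By Lemma~\ref{lem:separable}, it suffices to contract $H$ over $K_\omega$.

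The closed set $C=\{c\in\cN(K)\mid c(y)\ge0,\ c(N)\ge0\}$ contains $[1,0]$. We claim that $c(N)$ is unbounded on $C$. Take $c=[g,\gamma]\in C$ and put $\rho=c(N)$. Working in $\overline F((t^\RR))$, let $y_0$ and $N_0\neq0$ be the reductions of $t^\gamma gy$ and $t^{-\rho}\,t^\gamma gNg^{-1}t^{-\gamma}$. Then $N_0^p=0$. If $H\simeq\ZZ/p$ and $\rho=0$, we have $(1+N_0)y_0=y_0$. In all other cases $N_0\cdot y_0=0$. So $N_0$ defines an elementary subgroup $H_0$ of the stabilizer of $y_0\in Z(\overline F)$.

Let $\mu\subseteq T$ be the common kernel of the characters $m$ with $\pair m\gamma\in\Gamma$. It fixes $y_0$. If $(N_0)_{ij}\ne0$, then $\gamma_i-\gamma_j\equiv\rho$ modulo $\Gamma$. So $\mu$ acts on $N_0$ by a character, which is trivial if $\rho=0$; hence $\mu$ normalizes $H_0$. Apply $\Theta$-tameness to $H_0$ and to a finite subgroup of $\mu$ with the same centralizer in $G$. The resulting filtration is compatible with the weight spaces of $\mu$. So it is given by a pair $(b,\lambda)$ satisfying \eqref{eq:contract} for $y_0$ and $N_0$, where $b_{ij}=0$ unless $\gamma_i-\gamma_j\in\Gamma$. We may take $|\lambda|\le1/\kappa$.

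Now $g'=t^{-\gamma}bt^\gamma g$ lies in $G(K)$, and $c=[g',\gamma]$. For small $\varepsilon>0$ the norm $c'=[g',\gamma+\varepsilon\lambda]$ lies in $C$, and
\[
c'(N)\ge c(N)+\varepsilon\ge c(N)+\kappa\,d(c,c').
\]
Since $c$ was arbitrary, the claim follows from Ekeland's principle.

For each $r\in\mathbb N$ choose $c_r\in C$ with $c_r(N)\ge r$. Using a splitting basis common to $c_r$ and $[1,0]$, write $c_r=[b_r,\gamma_r]$ with $b_r\in G(\cO_K)$. The sequence $(b_r)$ defines $b\in G(K_\omega)$. A component of $by$, or an entry of $bNb^{-1}$, is nonzero only if the corresponding sequence has bounded valuation on a set in $\omega$. Hence, for $r$ in a set in $\omega$, the vector $\gamma_r/r$ satisfies the system \eqref{eq:contract} for $b$ up to an error $O(1/r)$. By (L1) the system is solvable.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $H\subseteq G_y$ be unipotent. Suppose that for every DVR $R$ containing $F$, every point of $X(K)$ that factors through $\cB H\to X$ has an extension. Then $H$ is contractible. In particular, every subgroup isomorphic to $\GG_a$ is contractible.
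\end{proposition}

\begin{proof}
After conjugating, we may assume $H\subseteq U$. Let $s=(s_{ij})$ be the generic point of $G$, and set $K=F(G/H)\subseteq F(G)$. Give $F(G)$ the monomial valuation with $v(s_{ij})=-j$. Its restriction to $K$ is discrete, and is nontrivial because $\det s\in K$. The point $x=sy\in Z(K)$ factors through $\cB H$. So there are $g\in G(K)$ and $\gamma\in\QQ^n$ with $[g,\gamma](x)\ge0$.

Choose an integer $e>0$ with $e\gamma\in\ZZ^n$. Let $F_1=F(u_{ij})$ be a purely transcendental extension, and embed $F(G)$ in $F_1((t))$ by $s_{ij}\mapsto t^{-ej}u_{ij}$. The matrix $\Psi=t^{e\gamma}gs$ then satisfies $\Psi y\in Z(F_1[[t]])$.

Let $h$ be the universal element of $H$. The formulas
\[
\sigma(t)=t,\qquad\sigma(u_{ij})=u_{ij}+\sum_{l<j}t^{e(j-l)}u_{il}h_{lj}
\]
define a continuous $F$-homomorphism $\sigma\colon F_1[[t]]\to(F_1\otimes\cO(H))[[t]]$, congruent to the inclusion modulo $t$. After inverting $t$ we have $\sigma(s)=sh$. Hence $\sigma$ fixes $K$, and $\sigma(\Psi)=\Psi h$.

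Write $\Psi=at^\lambda b$, with $a,b\in G(F_1[[t]])$ and $\lambda\in\ZZ^n$, and let $b_0$ be the reduction of $b$. Since $t^\lambda by$ is integral, $(b_0y)_m=0$ when $\pair m\lambda<0$. The equation $\sigma(\Psi)=\Psi h$ gives
\[
bh\,\sigma(b)^{-1}-1=t^{-\lambda}\bigl(a^{-1}\sigma(a)-1\bigr)t^\lambda.
\]
The $(i,j)$ entry of the right hand side is divisible by $t$ when $\lambda_i\le\lambda_j$. Reducing modulo $t$, we find $b_0Hb_0^{-1}\subseteq U_\lambda$. So $H$ is contractible over $F_1$, and hence over $F$ by Lemma~\ref{lem:separable}.

For $H\simeq\GG_a$ the hypothesis is automatic, since $H$-torsors over $K$ are trivial.
\end{proof}

\begin{lemma}\label{lem:goingdown}
Let $F$ be algebraically closed, and suppose that over every extension of $F$ all unipotent subgroups of stabilizers are contractible. Let $H\rtimes\mu\subseteq G_y$, with $H$ unipotent and $\mu$ finite and diagonalizable. Then some degeneration of $(y,H\rtimes\mu)$ contracts $H$.
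\end{lemma}

\begin{proof}
We may assume $\mu\subseteq T$. Let $t$ be the generic point of $T$. The point $ty$ and the group $tHt^{-1}$ descend to $F(T/\mu)$, so there is a filtration $\Phi$ over this field that contracts $tHt^{-1}$ at $ty$. The filtrations of the same type that contract $H$ at $y$ form a $\mu$-stable closed subscheme $Q$ of a flag variety. We need a $\mu$-fixed point of $Q$.

We use the argument of Koll\'ar and Szab\'o \cite{KS}. The filtration $t^{-1}\Phi$ defines a rational map $\mathbb A^n\supseteq T\dashrightarrow Q$. It is equivariant if $\zeta\in\mu$ acts on $\mathbb A^n$ by $\zeta^{-1}$. Since $Q$ is proper, the map is defined on the local ring at the generic point of a coordinate hyperplane. It is equivariant there, because $\mu$ is flat and $Q$ is separated. So it restricts to an equivariant rational map $\mathbb A^{n-1}\dashrightarrow Q$. After $n$ steps we obtain a fixed point.
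\end{proof}

\section{The proof of the criterion}

Say that an admissible stack \emph{satisfies} (E) if, for every point with values in a field, all elementary subgroups of the stabilizer are contractible. This condition is preserved by base change. Until the proof of Theorem~\ref{thm:main}, we let $X=[Z/G]$ be an admissible stack over $R$ that satisfies (E), and we fix $x\in Z(K)$.

The central step of the next proof is modelled on the shearing transformations that lower the order of the pole of a connection with nilpotent leading term \cite{BaVa}.

\begin{proposition}\label{prop:spherical}
If $K$ is spherically complete and $\Gamma=\RR$, then $x$ has an extension.
\end{proposition}

\begin{proof}
For a finite extension $L/K$ put $C_L=\{c\in\cN(L)\mid c(x)\ge0\}$. This set is closed and convex. Since $\Gamma=\RR$, every norm has the form $[g,0]$, and amounts to an $\cO_L$-lattice in $L^n$.

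By universal closedness, the condition $v(gx)\ge0$ has a solution $g\in G(K')$ for some valued extension $K'$. The theory of algebraically closed, nontrivially valued fields is model complete \cite{Rob}, so there is a solution over $\overline K$. Thus $C_L\ne\emptyset$ for some finite normal extension $L$.

The value group cannot grow in $L$, and there is no defect. So $L$ is obtained from an unramified Galois extension of $K$ by a sequence of extensions of degree $p=\operatorname{char}k$. Each of these is Galois or purely inseparable, and has a purely inseparable residue extension of degree $p$. It is enough to prove that $C_L\neq\emptyset$ implies $C_K\neq\emptyset$ when $L/K$ is a single step.

If $L/K$ is unramified and Galois, $C_L$ contains a Galois stable lattice by the fixed point lemma, and this descends to $R$.

Suppose then that $[L:K]=p$ and $\cO_L=\bigoplus_{i<p}Ra^i$, where the class of $a$ generates the purely inseparable residue extension. In the Galois case, let $\sigma$ generate the Galois group and set $D=\sigma-1$. In the inseparable case, set $\sigma=\mathrm{id}$ and $D=d/da$. In both cases $D$ is $K$-linear, and $D(zz')=D(z)\sigma(z')+zD(z')$. Put $\beta=v(Da)$; in the Galois case $\beta>0$. Since $D(a^i)/Da$ is congruent to $ia^{i-1}$ modulo the maximal ideal, for $z=\sum_{i<p}z_ia^i$ with $z_i\in K$ we have
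\begin{equation}\label{eq:D}
v(Dz)=\beta+v(z-z_0)\ge\beta+v(z).
\end{equation}
In the Galois case we also have
\begin{equation}\label{eq:different}
v(p)\ge(p-1)\beta.
\end{equation}
Indeed, the different is generated by $\prod_{0<i<p}(a-\sigma^ia)$, which has valuation at least $(p-1)\beta$. So $p/u=\operatorname{Tr}(1/u)\in R$ for $u\in K$ of valuation $(p-1)\beta$.

Let $D$ and $\sigma$ act on vectors and matrices entry by entry. For $c=[g,0]\in\cN(L)$ set
\[
\theta(g)=g\,D(g^{-1}),\qquad\rho(c)=\min\bigl(\beta,v(\theta(g))\bigr).
\]
We have
\begin{equation}\label{eq:gauge}
\theta(bg)=b\,\theta(g)\,\sigma(b)^{-1}+\theta(b).
\end{equation}
By \eqref{eq:D}, $v(\theta(b))\ge\beta$ when $b$ is in $G(\cO_L)$ or in $T(L)$. So $\rho$ is well defined, and
\begin{equation}\label{eq:rho}
\rho([g,\gamma])=\min\Bigl(\beta,\ \min_{i,j}\bigl(v(\theta(g)_{ij})+\gamma_i-\gamma_j\bigr)\Bigr).
\end{equation}
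In particular $\rho$ is Lipschitz. In the Galois case $1+\theta(g)=g\sigma(g)^{-1}$, so $\rho(c)\ge0$ if and only if $\sigma$ fixes $c$.

Let $C=\{c\in C_L\mid\rho(c)\ge0\}$ in the Galois case, and $C=C_L$ otherwise. This set is closed, and it is nonempty by the fixed point lemma. Let $c=[g,0]\in C$ be given by Ekeland's principle for $\rho$ and $\kappa$.

\smallskip
\textbf{Step 1: $\rho(c)=\beta$.} Suppose that $\rho=\rho(c)<\beta$. Write $\theta=\theta(g)=\pi N$ with $v(\pi)=\rho$, taking $\pi=1$ if $\rho=0$. Put $z=gx\in Z(\cO_L)$. Let $y$ and $N_0\ne0$ be the reductions of $z$ and $N$. We show that $N_0$ defines an elementary subgroup of $G_y$. Since $x$ is defined over $K$, we have
\[
z=(1+\theta)\sigma(z)\quad\text{(Galois case)},\qquad Dz+\theta\cdot z=0\quad\text{(inseparable case)}.
\]

Consider first the Galois case with $\rho=0$. Since $\sigma$ acts trivially on the residue field, $1+N_0$ fixes $y$. Reducing the identity $\prod_{i=0}^{p-1}\sigma^i(1+\theta)=1$ gives $(1+N_0)^p=1$, that is, $N_0^p=0$.

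In the other cases, the inequality $v(Dz)\ge\beta>\rho$ gives $N_0\cdot y=0$. Consider the operator
\[
\nabla(w)=gD(g^{-1}w)=\theta\,\sigma(w)+Dw
\]
on $L^n$. It satisfies $v(\nabla w-\theta w)\ge\beta+v(w)$. Hence, for $w\neq0$,
\[
v(\nabla w)\ge\rho+v(w),\qquad v(\nabla^pw-\theta^pw)>p\rho+v(w).
\]
In the inseparable case $\nabla^p=0$. In the Galois case $(1+\nabla)^p=1$ and $\rho>0$, so by \eqref{eq:different}
\[
v(\nabla^pw)\ge v(p)+\rho+v(w)>p\rho+v(w).
\]
Either way $v(\theta^p)>p\rho$, so $N_0^p=0$.

By (E) there is a pair $(b_0,\lambda)$ over the residue field of $L$ that satisfies \eqref{eq:contract} for $y$ and $N_0$, with $|\lambda|\le1/\kappa$. Lift $b_0$ to $b\in G(\cO_L)$. By \eqref{eq:gauge}, replacing $g$ by $bg$ replaces $(y,N_0)$ by $(b_0y,b_0N_0b_0^{-1})$. So for small $\varepsilon>0$, formulas \eqref{eq:norm} and \eqref{eq:rho} show that $c'=[bg,\varepsilon\lambda]$ lies in $C$ and that
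\[
\rho(c')\ge\rho(c)+\varepsilon\ge\rho(c)+\kappa\,d(c,c').
\]
This contradicts the choice of $c$.

\smallskip
\textbf{Step 2: $c$ is defined over $K$.} By Step 1 and the formula for $\nabla$, we have $c(Dw)\ge c(w)+\beta$ for all $w\in L^n$. We show by induction on $n$ that a norm with this property has a splitting basis in $K^n$.

The restriction of $c$ to $L^{n-1}$ has a splitting basis $e_1,\dots,e_{n-1}\in K^{n-1}$. The intersection of a lattice with $L^{n-1}$ is a direct summand of the lattice. So we can complete the $e_j$ to a splitting basis of $c$ by a vector $e=e_n+\sum_{j<n}z_je_j$, where $e_n$ is the last standard basis vector and $z_j\in L$. Since $De=\sum D(z_j)e_j$, we have $v(Dz_j)+c(e_j)\ge c(e)+\beta$. By \eqref{eq:D} there are $z_j'\in K$ with $v(z_j-z_j')+c(e_j)\ge c(e)$. So we may replace $e$ by $e_n+\sum z'_je_j\in K^n$.

Hence $C_K\neq\emptyset$.
\end{proof}

\begin{corollary}\label{cor:almost}\leavevmode
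\begin{enumerate}[\upshape (a)]
\item If $\Gamma\subseteq\RR$, then $\sup_{c\in\cN(K)}c(x)\ge0$.
\item If $R$ is a DVR, then $x$ has an extension.
\item For every point of $X$ with values in a field, all unipotent subgroups of the stabilizer are contractible.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By Corollary~\ref{cor:gauss} we may assume $\Gamma=\RR$. Proposition~\ref{prop:spherical} gives $g\in G(K_\omega)$ with $v(gx)\ge0$. If $g$ is represented by matrices $g_i\in G(K)$, then $\lim_\omega v(g_ix)\ge0$.

(b) Normalize $\Gamma=\ZZ$. The systems $v((gx)_m)+\pair m\gamma\ge0$, for $g\in G(K)$, have integer constants and finitely many possible linear parts. By (L1) there is $\delta>0$ such that any of them that can be solved up to an error $\delta$ has a rational solution. Now apply (a) and Lemma~\ref{lem:dictionary}.

(c) Apply (b) to the base changes of $X$ to DVRs containing the given field, and use Proposition~\ref{prop:necessary}.
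\end{proof}

For a nondiscrete valuation we have so far only approximate solutions. Part (c) is what allows us to correct them.

\begin{proposition}\label{prop:rankone}
If $R$ has rank one, then $x$ has an extension.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:gauss} we may assume $\Gamma=\RR$. Suppose that $c_i\in\cN(K)$ satisfies $c_i(x)\ge-2^{-i}$. By Corollary~\ref{cor:almost} some other norm has value at least $-2^{-i-1}$ on $x$. Applying (L2) in a common splitting basis, we find $c_{i+1}$ with $c_{i+1}(x)\ge-2^{-i-1}$ and $d(c_i,c_{i+1})\le A\,2^{-i}$, where $A$ depends only on the weights of $W$. So we obtain a Cauchy sequence $(c_i)$. Let $K'$ be a spherically complete extension with value group $\RR$ and residue field $k$. The sequence has a limit $c\in\cN(K')$, and $c(x)\ge0$.

By the Iwasawa decomposition, $c_i=[t_iu_i,0]$ and $c=[tu,0]$, with $t_i,t\in T(K)$, $u_i\in U(K)$ and $u\in U(K')$. The triangular matrix $t_iu_i(tu)^{-1}$ and its inverse have valuation at least $-d(c_i,c)$. In particular $v(tt_i^{-1})\ge-d(c_i,c)$. Hence
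\[
w_i=tu_i(tu)^{-1}\in U(K')\qquad\text{satisfies}\qquad v(w_i)\ge-2d(c_i,c).
\]
Set $z=tux\in Z(\cO_{K'})$, and note that $w_iz=tu_ix$ is defined over $K$.

Let $y\in Z(k)$ be the reduction of $z$, and $H=U\cap G_y$. By Corollary~\ref{cor:almost}(c), $H$ is contracted by a pair $(b_0,\lambda)$ over $k$. Lift $b_0$ to $b\in G(R)$, and put $U'=b_0^{-1}U_\lambda b_0\supseteq H$.

Orbits of unipotent groups on affine schemes are closed (Kostant--Rosenlicht), so the orbit map $U/H\to W_k$ is a closed immersion. The scheme of pairs $(wH,g)\in U/H\times G$ with $gw\in U'$ is a $U'$-torsor over the affine scheme $U/H$. It has a section, since $U'$ is a successive extension of copies of $\GG_a$. Extend the entries of this section to polynomials on $W_k$, and lift them to $R$. We get a polynomial map $S\colon W\to\mathrm M_n$ over $R$, whose reduction satisfies $S(wy)w\in U'$ identically in $w\in U_k$.

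Consider the matrix
\[
P(w)=b\,S(wz)\,w\,b^{-1}-1
\]
of polynomials on $U$ with coefficients in $\cO_{K'}$. If $\lambda_j\le\lambda_l$, the coefficients of its $(j,l)$ entry have positive valuation. Choose $\pi\in K$ of sufficiently small positive valuation, and set $r=\pi^\lambda\in T(K)$. Then all coefficients of $rPr^{-1}$ have positive valuation, and $v(rbz)\ge0$. Since $d(c_i,c)\to0$, we have $v(rP(w_i)r^{-1})>0$ for large $i$. For such an $i$, set
\[
g=r\,b\,S(w_iz)\,tu_i=\bigl(1+rP(w_i)r^{-1}\bigr)\,r\,b\,tu.
\]
The first expression shows that $g$ has entries in $K$. The second shows that $g$ is invertible and that $v(gx)=v(rbz)\ge0$.
\end{proof}

\begin{proposition}\label{prop:general}
For every valuation ring $R$, the point $x$ has an extension.
\end{proposition}

\begin{proof}
We first reduce to finite rank. The data $Z$, $W$ and $x$ are defined over $R_0=R\cap K_0$ and $K_0$, for some finitely generated subfield $K_0\subseteq K$. The valuation ring $R_0$ has finite rank. The model over $R_0$ is admissible, because $R_0\to R$ is faithfully flat. We must arrange that it satisfies (E). This is vacuous if $k$ has characteristic $0$, so let $\operatorname{char}k=p$.

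Let $P$ be the disjoint union of the two affine $R/p$-schemes of pairs $(y,N)\in Z\times\mathrm M_n$ with $N^p=0$, and with $(1+N)y=y$ or $N\cdot y=0$ respectively. For $\lambda\in\ZZ^n$, let $Q_\lambda\subseteq G\times P$ be the closed subscheme defined by the vanishing conditions on $(b,y,N)$ expressed by \eqref{eq:contract}. These schemes are finitely presented, and (E) says that every point of $P$ with values in a field lifts to some $Q_\lambda$. By finite presentation, each point of $P$ then lies in a finitely presented locally closed subscheme over which some $Q_\lambda\to P$ has a section. Finitely many of these cover $P$, by compactness of the constructible topology. After enlarging $K_0$, these subschemes and sections are defined over $R_0$, and then (E) holds over $R_0$. By Lemma~\ref{lem:dictionary}, an extension over $R_0$ gives one over $R$.

So we may assume that $R$ has finite rank. By Corollary~\ref{cor:gauss} we may also assume that $\Gamma$ is divisible. We argue by induction on the rank. Rank zero is trivial, and rank one is Proposition~\ref{prop:rankone}. Otherwise, let $\frp$ be a nonzero, nonmaximal prime. Both $R_\frp$ and $R/\frp$ have divisible value group and smaller rank. So there is $g\in G(K)$ with $gx\in Z(R_\frp)$, and there is a matrix over the residue field of $R_\frp$ that moves the reduction of $gx$ into $Z(R/\frp)$. Lift it to $b\in G(R_\frp)$. Since $R$ is the inverse image of $R/\frp$ in $R_\frp$, we have $bgx\in Z(R)$.
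\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The five conditions are preserved by base change. They also pass to closed substacks, because $\spec K$ is schematically dense in a root stack and $\cB H$ is schematically dense in $\cB H\times\Theta$. So by Lemma~\ref{lem:reduction}(a), in proving each implication we may replace $X$ by an admissible stack through the given point. Over a field or a henselian valuation ring, this stack is fundamental.

Proposition~\ref{prop:geometric} shows that (1) implies (5). If (5) holds, then (E) holds by Lemma~\ref{lem:separable}. By Proposition~\ref{prop:general}, $x$ has an extension over each $(R_\frp)^h$, so (2) follows from Lemmas \ref{lem:hensel} and \ref{lem:unique}. Clearly (2) implies (3). Proposition~\ref{prop:necessary} shows that (3) implies (4), and Lemma~\ref{lem:goingdown} that (4) implies (1). The uniqueness statement is Lemma~\ref{lem:unique}; note that every extension of $x$ factors through the admissible substack.
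\end{proof}

The proof shows that when the criterion fails, it already fails for a DVR containing a field of positive characteristic.

\section{Gerbes, hypersurfaces and the Lang--Nishimura theorem}

Let $G$ now be a split reductive group, with Borel subgroup $B$. Its \emph{torsion index} is the greatest common divisor of the top intersection numbers of the line bundles on $G/B$ attached to characters of $B$. The prime divisors of the torsion index are the \emph{torsion primes} of $G$. By \cite{Dem}, they are the primes dividing the order of the fundamental group of the derived subgroup, together with $2$ if there is a simple factor not of type $A$ or $C$, with $3$ if there is one of type $F_4$, $E_6$, $E_7$ or $E_8$, and with $5$ if there is one of type $E_8$.

\begin{theorem}\label{thm:gerbes}
Let $f\colon X\to Y$ be a gerbe whose automorphism group schemes are reductive. Then $f$ satisfies the conditions of Theorem~\ref{thm:main} if and only if, for every geometric point of $Y$, the characteristic is not a torsion prime of the corresponding group.
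\end{theorem}

The link between torsion primes and unipotent subgroups lying in no Borel subgroup goes back to Tits; see \cite{Gil, LMT}. For related results on torsors over henselian fields see \cite[\S8]{Ofe}. We need a fixed point lemma, in the spirit of \cite{Hau}.

\begin{lemma}\label{lem:fixed}
Let $F$ be separably closed of characteristic $p$, and let an elementary group $H$ act on a projective $F$-scheme $P$ without fixed $F$-points. Let $\cF$ be an equivariant coherent sheaf with support of dimension at most $d$, and let $L_1,\dots,L_d$ be equivariant line bundles. Then $p$ divides $(L_1\cdots L_d\cdot\cF)$.
\end{lemma}

\begin{proof}
Since $H$ is finite, there is an ample equivariant line bundle. Since $H$ is unipotent, an equivariant sheaf with a nonzero section has a nonzero invariant section. Suppose $\cF\ne0$. Among the nonzero invariant sections of all the equivariant twists $\cF\otimes L$, choose one with maximal annihilator, and let $V$ be the subscheme defined by this ideal. Then $L^{-1}|_V$ embeds in $\cF$. By maximality, every nonzero invariant section over $V$ of an equivariant line bundle on $P$ is a nonzerodivisor. Repeating this with the quotient, we get a finite filtration of $\cF$. By additivity we may assume that $\cF=\cO_V$, with $V$ as above.

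Let $d>0$. By linearity we may assume that $L_1|_V$ has a nonzero section, and hence an invariant one. We conclude by applying induction on $d$ to its cokernel.

Let $d=0$. Then $F'=\cO(V)^H$ is a field, purely inseparable over $F$. If $H$ acts trivially on $V$, then $V=\spec F'$ and $F'\ne F$, so $p$ divides the degree of $V$. Otherwise the ideal of the fixed subscheme is nonzero. It contains a nonzero invariant, which is a unit. So there are no geometric fixed points, the action is free because $H$ has order $p$, and again $p$ divides the degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gerbes}]
Let $F$ be separably closed of characteristic $p$, and $y\in X_F(F)$. Then $X_F=\cB G$, where $G=\aut(y)$ is split.

Suppose that $p$ is not a torsion prime, and let $H\subseteq G$ be elementary. The line bundles attached to characters of $B$ are equivariant, so Lemma~\ref{lem:fixed} gives a fixed $F$-point of $G/B$. Hence $H$ lies in a Borel subgroup defined over $F$, and so in its unipotent radical. A regular dominant cocharacter contracts $H$. This proves condition (5).

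Suppose that $p$ is a torsion prime, and that $F$ is algebraically closed. By \cite{LMT}, for every torsion prime of a semisimple group, its Lie algebra in that characteristic has a subalgebra consisting of nilpotent elements and contained in no Borel subalgebra. Apply this to the derived subgroup of $G$. By Engel's theorem, the restricted subalgebra that it generates is the Lie algebra of a unipotent subgroup $H$ of height one. This lies in the unipotent radical of no parabolic subgroup. So $H$ is not contractible, and condition (4) fails.
\end{proof}

For GIT quotients, condition (5) gives explicit bounds, by Serre's device of saturation. Here is the basic case.

\begin{proposition}
Let $X$ be the quotient by $\SL_n$ of the scheme of semistable hypersurfaces of degree $d$ in $\mathbb P^{n-1}_\ZZ$. Let $R$ be a valuation ring whose residue characteristic is $0$ or greater than $d(n-1)$. Then every point of $X(K)$ extends to a root stack of $R$.
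\end{proposition}

\begin{proof}
The GIT quotient is projective over $\ZZ$, so $X_R\to\spec R$ is reductively proper. We check condition (5). Let $F$ have characteristic $p>d(n-1)$, and let $H\subseteq\SL_{n,F}$ be an elementary subgroup preserving the hypersurface $\phi=0$. It fixes $\phi$, since it has no nontrivial characters.

As $p\ge n$, there is a nilpotent matrix $N$ such that $H$ lies in the image of the embedding $\GG_a\to\SL_n$, $s\mapsto\exp(sN)$: take the logarithm of a generator of $H$, or a generator of its Lie algebra. The polynomial $\exp(sN)\phi-\phi$ has degree at most $d(n-1)<p$ in $s$. It vanishes on a subscheme of length $p$, so it is zero. Hence $H$ lies in a subgroup $\GG_a$ of the stabilizer, which is contractible by Lemma~\ref{lem:reduction} and Proposition~\ref{prop:necessary}.
\end{proof}

Finally, the deduction of the Lang--Nishimura theorem in \cite[Theorem 4.1]{BV} carries over to our setting.

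\begin{corollary}
Let $S$ be a scheme, $X\to S$ a reductively proper and $\Theta$-tame morphism, and $V$ an integral $S$-scheme with a rational map $V\dashrightarrow X$ over $S$. Let $z\in V$ be a point whose local ring is dominated by a valuation ring of the function field with residue field $k(z)$; for example, a regular point. Then $\spec k(z)\to S$ lifts to $X$.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor:residue} to the valuation ring. At a regular point, the lexicographic valuation attached to a regular system of parameters has the required property.
\end{proof}

\begin{thebibliography}{BaVa}

\bibitem[Alp]{Alp} J.~Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. \textbf{1} (2014).

\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162.

\bibitem[BaVa]{BaVa} D.~G.~Babbitt and V.~S.~Varadarajan, \emph{Formal reduction theory of meromorphic differential equations: a group theoretic view}, Pacific J. Math. \textbf{109} (1983).

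\bibitem[BIS]{BIS} D.~Bejleri, G.~Inchiostro and M.~Satriano, \emph{Root stack valuative criterion for good moduli spaces}, arXiv:2507.08642.

\bibitem[BE]{BE} S.~Boucksom and D.~Eriksson, \emph{Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry}, Adv. Math. \textbf{378} (2021).

\bibitem[Bre]{Bre} G.~Bresciani, \emph{On the birational section conjecture with strong birationality assumptions}, arXiv:2108.13397.

\bibitem[BV]{BV} G.~Bresciani and A.~Vistoli, \emph{An arithmetic valuative criterion for proper maps of tame algebraic stacks}, arXiv:2210.03406.

\bibitem[BT]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local, I}, Publ. Math. IH\'ES \textbf{41} (1972).

\bibitem[Dem]{Dem} M.~Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. \textbf{21} (1973).

\bibitem[Dia]{Dia} B.~Diarra, \emph{Ultraproduits ultram\'etriques de corps valu\'es}, Ann. Sci. Univ. Clermont-Ferrand II Math. \textbf{22} (1984).

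\bibitem[Eke]{Eke} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974).

\bibitem[Gil]{Gil} P.~Gille, \emph{Unipotent subgroups of reductive groups in characteristic $p>0$}, Duke Math. J. \textbf{114} (2002).

\bibitem[GO]{GO} R.~Gotou and Y.~Okuyama, \emph{Semistable reductions and minimalities of invariants for group scheme actions on projective schemes}, arXiv:2604.25659.

\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627.

\bibitem[Hau]{Hau} O.~Haution, \emph{Fixed point theorems involving numerical invariants}, Compos. Math. \textbf{155} (2019).

\bibitem[Hof]{Hof} A.~J.~Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Res. Nat. Bur. Standards \textbf{49} (1952).

\bibitem[Jeo]{Jeo} M.~J.~Jeon, \emph{Resolution of indeterminacy of rational maps to proper tame stacks}, arXiv:2506.14969.

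\bibitem[Kap]{Kap} I.~Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. \textbf{9} (1942).

\bibitem[Kem]{Kem} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978).

\bibitem[KS]{KS} J.~Koll\'ar and E.~Szab\'o, \emph{Fixed points of group actions and rational maps}, appendix to a paper of Z.~Reichstein and B.~Youssin, Canad. J. Math. \textbf{52} (2000).

\bibitem[LMT]{LMT} P.~Levy, G.~McNinch and D.~Testerman, \emph{Nilpotent subalgebras of semisimple Lie algebras}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009).

\bibitem[Meh]{Meh} S.~Mehidi, \emph{A higher-dimensional valuative criterion for proper tame stacks via log geometry}, arXiv:2612.43076.

\bibitem[Ofe]{Ofe} D.~Ofek, \emph{Lower bounds on the essential dimension of reductive groups}, arXiv:2411.03789.

\bibitem[Par]{Par} A.~Parreau, \emph{Immeubles affines: construction par les normes et \'etude des isom\'etries}, Contemp. Math. \textbf{262} (2000).

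\bibitem[Rob]{Rob} A.~Robinson, \emph{Complete theories}, North-Holland, 1956.

\bibitem[Ryd]{Ryd} D.~Rydh, \emph{\'Etale d\'evissage, descent and pushouts of stacks}, J. Algebra \textbf{331} (2011).

\bibitem[Sta]{Stacks} The Stacks project authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[SW]{SW} K.~Stern and S.~Wewers, \emph{Models of hypersurfaces and Bruhat--Tits buildings}, arXiv:2501.02638.

\end{thebibliography}

\end{document}
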